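\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\gi}{\gamma_{-1}}
\newcommand{\Dom}{\operatorname{Dom}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Higher-order Riesz transforms for the inverse Gauss measure]{Sharp endpoint estimates for the higher-order Riesz transforms for the inverse Gauss measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse Gauss measure, Riesz transforms, endpoint estimates, dimension-free estimates}

\begin{document}
\begin{abstract}
The Riesz transforms for the inverse Gauss measure $\gi$ on $\R^n$ are known to be of weak type $(1,1)$ only when their order $k$ is one or two. For every $k\geq3$, we find the optimal substitute for this estimate on $L^1(\gi)$, with its sharp dependence on $n$. We also prove a sharp estimate of type $L(\log L\,\log\log L)^{k/2-1}$, whose constant does not depend on $n$.
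\end{abstract}
\maketitle

\section{Introduction}
Let $\gi$ be the measure on $\R^n$ with density $\pi^{n/2}e^{|x|^2}$, and let $\As=-\frac12\Delta-x\cdot\nabla$ be the associated self-adjoint Laplacian. The harmonic analysis of $\As$ was initiated by Salogni~\cite{Salogni} and continued by Bruno~\cite{Bruno}. Bruno and Sj\"ogren~\cite{BS} proved that the Riesz transform $\Rs_\alpha=\partial^\alpha\As^{-|\alpha|/2}$, where $\alpha\in\N^n$ is nonzero, is of weak type $(1,1)$ if and only if $|\alpha|\leq2$. The same threshold occurs for the Ornstein--Uhlenbeck operator; see~\cite{GMST}. Boundedness on $L^p(\gi)$, for $1<p<\infty$ and all $\alpha$, was then obtained by Betancor and Rodr\'iguez-Mesa~\cite{BR}.

The positive half of the theorem in~\cite{BS} has recently been made dimension-free. Ouyang, Spector and Stockdale~\cite{OSS} treated the Euclidean vector Riesz transform by means of an obstacle problem. Chen, Jiang, Li and Li~\cite{CJLL} extended their first-order result to Dirichlet spaces with a local differential. Ba\~nuelos, Hormozi and Volberg~\cite[Corollary 6.2]{BHV} gave dimension-free weak type bounds for the full gradient and Hessian transforms in the inverse Gauss setting.

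For the orders $k\geq3$, we know of no positive endpoint result in this setting, even in a fixed dimension. The closest one concerns the Laplacian with constant drift, for which Li and Sj\"ogren~\cite{LS} proved a sharp estimate of type $L(\log L)^{k/2-1}$ in each fixed dimension. The purpose of this paper is to determine the endpoint behaviour for $\As$, in all orders and all dimensions.

We consider the full tensor $\Rs^k=\nabla^k\As^{-k/2}$ with the Hilbert--Schmidt norm, so that $|\Rs_\alpha f|\leq|\Rs^kf|$ when $|\alpha|=k$. Set
\[
L(s)=1+\log^+s,\qquad W(N)=N\,L(N/n),\qquad s\geq0,\ N\geq1.
\]

\begin{theorem}\label{thmL1}
Let $k\geq2$ and $\Theta_k(s)=s\,W(n+\log^+s)^{k/2-1}$. There exist positive constants $C_k$, $c_k$, $N_k$, depending only on $k$, with the following properties.
\begin{itemize}
\item[(i)] For all $n\geq1$, $f\in L^1(\gi)$ and $\lambda>0$,
\[
\gi\{|\Rs^kf|>\lambda\}\leq C_k\,\Theta_k\big(\|f\|_{L^1(\gi)}/\lambda\big).
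\]
\item[(ii)] If $s>0$ and $n+\log^+s\geq N_k$, there is a function $f$ with $\|f\|_{L^1(\gi)}=s$ and $\gi\{|\Rs^kf|>1\}\geq c_k\,\Theta_k(s)$.
\end{itemize}
\end{theorem}

Here $\Rs^k$ is extended from $L^1\cap L^2$ to $L^1$ by continuity in measure. For $k=2$, part (i) is the known dimension-free weak type $(1,1)$. For $k\geq3$, it says that the weak type inequality survives at the levels $\lambda\geq e^{-n}\|f\|_{L^1(\gi)}$, with a constant of order $n^{k/2-1}$. At lower levels there is a logarithmic loss. The dimension disappears from the estimate if one takes the size of $f$ into account.

\begin{theorem}\label{thmOrlicz}
Let $k\geq2$ and
\[
\Phi_k(s)=s\,W(L(s))^{k/2-1}\leq s\,\big[L(s)\,L(L(s))\big]^{k/2-1}.
\]
There is a constant $C_k$, depending only on $k$, such that for all $n\geq1$, $f\in L^1(\gi)$ and $\lambda>0$
\[
\gi\{|\Rs^kf|>\lambda\}\leq C_k\int\Phi_k(|f|/\lambda)\,d\gi.
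\]
\end{theorem}

The iterated logarithm, which does not appear in~\cite{LS}, is needed for every single $\Rs_\alpha$ and in every dimension.

\begin{theorem}\label{thmlower}
Let $|\alpha|=k\geq2$, and let $f\geq0$ be bounded, compactly supported and not a.e.\ zero. Then for small $\lambda>0$
\[
\gi\{|\Rs_\alpha f|>\lambda\}\approx\frac1\lambda\Big(\log\frac1\lambda\;\log\log\frac1\lambda\Big)^{k/2-1},
\]
with constants depending on $n$, $k$ and $f$.
\end{theorem}

Taking for $f$ the characteristic function of a ball, one sees that the growth of $\Phi_k$ at infinity is the least possible. The theorem also strengthens the negative half of the result in~\cite{BS}: if $|\alpha|\geq3$, no nonzero test function $f\geq0$ is mapped by $\Rs_\alpha$ into $L^{1,\infty}(\gi)$. We record two further consequences, the second of which concerns the ordinary Laplacian.

\begin{corollary}\label{cor}
Let $k\geq2$.
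\begin{itemize}
\item[(i)] If $p=1+1/N$ with $N\geq2$, the norm of $\Rs^k$ on $L^p(\gi)$ is at most $C_k\,N\,W(N)^{k/2-1}$. For fixed $n$, the norm of each $\Rs_\alpha$ with $|\alpha|=k$ has the exact order $N^{k/2}(\log N)^{k/2-1}$ as $p\to1$.
\item[(ii)] The weak type $(1,1)$ norm of $\nabla^k(-\Delta)^{-k/2}$ on $(\R^n,dx)$ lies between $c_kn^{k/2-1}$ and $C_kn^{k/2-1}$.
\end{itemize}
\end{corollary}

We do not determine how the best constants depend on $k$.

The proofs do not use the customary splitting into local and global parts. We factor $\Rs^k$ through $\Rs^2$ and argue by induction in steps of two. The difficult case is $k=3$, where simply composing $\Rs^2$ with $\Rs^1$ would cost a full logarithm instead of its square root. The main new point is a decomposition of $\Rs^1f$ in which the part responsible for this loss is mapped by $\Rs^2$ to a function vanishing outside a small set.

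Section~\ref{Sec:As} contains the basic facts about $\As$, and Section~\ref{Sec:lemmata} some estimates for its semigroup. The decomposition just mentioned is given in Section~\ref{Sec:three}. Theorem~\ref{thmOrlicz} is proved in Section~\ref{Sec:Orlicz}, and from it we deduce Theorem~\ref{thmL1}(i) in Section~\ref{Sec:L1}. The lower estimates and the corollary occupy Section~\ref{Sec:lower}.

\smallskip

As for notation, $L^p$, $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $\gi$. Scalar operators act componentwise on tensor-valued functions. We write $A\lesssim B$ if $A\leq CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. \emph{Unless otherwise stated, constants depend only on the order of differentiation, and never on $n$.} The function $W$ is increasing, and we shall freely use that
\begin{equation}\label{W}
N\leq W(N)\leq N^2,\qquad W(aN)\leq a^2\,W(N),\qquad a,N\geq1.
\end{equation}

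\section{The operator $\As$ and its Riesz transforms}\label{Sec:As}
Let $\gamma(x)=\pi^{-n/2}e^{-|x|^2}$, and let $\E$ denote integration in the variable $\xi$ against $\gamma(\xi)\,d\xi$. Throughout, $\tau=\tau(t)=1-e^{-2t}$. The semigroup $P_t=e^{-t\As}$ is symmetric and Markovian. Its kernel with respect to $dy$ is
\begin{equation}\label{Mehler}
\pi^{-n/2}e^{-nt}\tau^{-n/2}e^{-|x-e^{-t}y|^2/\tau};
\end{equation}
see~\cite[Section 2]{BS}. Hence, for $m\geq0$,
\begin{equation}\label{grad}
\nabla^mP_tf(x)=\tau^{-m/2}\,\E\big[\mathbf H_m(\xi)\,f\big(e^t(x+\sqrt\tau\,\xi)\big)\big],
\end{equation}
where $\mathbf H_m=(-1)^m\gamma^{-1}\nabla^m\gamma$. The entries of $\mathbf H_m$ are Hermite polynomials $H_\alpha$ with $|\alpha|=m$. The square of the entry with indices $i_1,\dots,i_m$ is $\lesssim\prod_l(1+\xi_{i_l}^2)$, so that
\begin{equation}\label{Hm}
|\mathbf H_m(\xi)|\lesssim(n+|\xi|^2)^{m/2}.
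\end{equation}
The symmetry of $P_t$ implies that for $\varphi\geq0$
\begin{equation}\label{sym}
\int\E\,\varphi\big(x,e^t(x+\sqrt\tau\,\xi),|\xi|\big)\,d\gi(x)=\int\E\,\varphi(X,y,|\Xi|)\,d\gi(y),
\end{equation}
where $X=e^t(y+\sqrt\tau\,\xi)$ and $\Xi=e^t(\sqrt\tau\,y+\xi)$.

The functions $\gamma H_\beta$, $\beta\in\N^n$, form an orthogonal basis of $L^2$. They satisfy $\As(\gamma H_\beta)=(|\beta|+n)\gamma H_\beta$ and $\partial_j(\gamma H_\beta)=-\gamma H_{\beta+e_j}$. Expanding in this basis, one finds that $\Dom(\As^{m/2})$ consists of the functions whose weak derivatives of orders at most $m$ are in $L^2$, and that
\begin{equation}\label{comm}
\As\nabla^m=\nabla^m(\As+m),\qquad \|\nabla^mu\|_2^2=2^m\langle\As(\As+1)\cdots(\As+m-1)u,u\rangle.
\end{equation}
In particular, $\|\Rs^kf\|_2^2\leq2^kk!\,\|f\|_2^2$. For $k\geq3$ and $m=k-2$, \eqref{comm} also gives the factorization
\begin{equation}\label{factor}
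\Rs^k=\Rs^2\big(\Rs^m+m\nabla^m\As^{-k/2}\big),\qquad\text{where}\quad\As^{-k/2}=\frac1{\Gamma(k/2)}\int_0^\infty t^{m/2}P_t\,dt.
\end{equation}
We shall use the standard fact that the weak derivatives of a Sobolev function $u$ vanish a.e.\ on $\{u=0\}$. It implies that
\begin{equation}\label{local}
\Rs^2\As u=\nabla^2u=0\quad\text{a.e.\ on }\{u=0\},\qquad u\in\Dom(\As).
\end{equation}

We need the second-order estimate for vector-valued functions. It is known~\cite{BHV}, and rests on the decomposition of Br\'ezis and Strauss~\cite{BrSt}. We include a proof along the lines of~\cite{BHV,CJLL}.

\begin{lemma}\label{order2}
If $d\geq1$ and $F\in L^1\cap L^2$ takes values in $\R^d$, then $\gi\{|\Rs^2F|>\lambda\}\leq4\sqrt2\,\|F\|_1/\lambda$ for all $\lambda>0$.
\end{lemma}
\begin{proof}
For $u\in\R^d$ let $j_\varepsilon(u)=(|u|^2+\varepsilon^2)^{1/2}-\varepsilon$, and let $\theta_\varepsilon=\nabla j_\varepsilon$. Given $h>0$, the functional $\frac12\|\As^{1/2}u\|_2^2+h\int j_\varepsilon(u)\,d\gi-\langle F,u\rangle$ is convex, continuous and coercive on $\Dom(\As^{1/2})$. Its minimizer $u_\varepsilon$ belongs to $\Dom(\As)$ and satisfies $F=g_\varepsilon+\As u_\varepsilon$ with $g_\varepsilon=h\theta_\varepsilon(u_\varepsilon)$. Convexity and Jensen's inequality give
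\[
\langle u_\varepsilon-P_tu_\varepsilon,\theta_\delta(u_\varepsilon)\rangle\geq\int\big(j_\delta(u_\varepsilon)-j_\delta(P_tu_\varepsilon)\big)\,d\gi\geq0.
\]
Thus $\langle\As u_\varepsilon,\theta_\delta(u_\varepsilon)\rangle\geq0$ and $\langle g_\varepsilon,\theta_\delta(u_\varepsilon)\rangle\leq\|F\|_1$. Letting $\delta\to0$, we get $\|g_\varepsilon\|_1\leq\|F\|_1$, and so $\|g_\varepsilon\|_2^2\leq h\|F\|_1$.

Since $\As^{-1}$ is compact, there is a sequence $\varepsilon\to0$ along which $g_\varepsilon\to g$ weakly in $L^2$ and $u_\varepsilon\to u=\As^{-1}(F-g)$ a.e. As $|g_\varepsilon|\to h$ a.e.\ on $\{u\neq0\}$, Fatou's lemma shows that $\gi\{u\neq0\}\leq\|F\|_1/h$. By~\eqref{local},
\[
\gi\{|\Rs^2F|>\lambda\}\leq\gi\{u\neq0\}+\lambda^{-2}\|\Rs^2g\|_2^2\leq\big(h^{-1}+8h\lambda^{-2}\big)\|F\|_1.
\]
Now take $h=\lambda/\sqrt8$.
\end{proof}

\section{Some estimates for the semigroup}\label{Sec:lemmata}
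The first lemma accounts for the iterated logarithm.

\begin{lemma}\label{longtime}
Let $m\geq1$, $N\geq1$ and $p=1+1/N$. Then the function
\[
B_mf=\int_0^\infty t^{m/2}\,|\nabla^mP_tf|\,dt
\]
satisfies $\|B_mf\|_p\lesssim W(N)^{m/2}\|f\|_p$.
\end{lemma}
\begin{proof}
If $\zeta$ is a unit tensor, then $\zeta\cdot\mathbf H_m$ is a polynomial of degree at most $m$, whose norm in $L^2(\gamma)$ is at most $(2^mm!)^{1/2}$. By hypercontractivity~\cite[Theorem 5.10]{Janson}, its norm in $L^{p'}(\gamma)$ is at most $(p'-1)^{m/2}=N^{m/2}$ times as large. Thus~\eqref{grad} and H\"older's inequality give $|\nabla^mP_tf|\lesssim(N/\tau)^{m/2}(P_t|f|^p)^{1/p}$, and
\begin{equation}\label{gradp}
\|\nabla^mP_tf\|_p\lesssim(N/\tau)^{m/2}\|f\|_p.
\end{equation}
This takes care of the integral over $0<t<1$.

Suppose $n\geq N$. Interpolation between $L^1$ and $L^2$ shows that the norm of $P_t$ on $L^p$ is at most $e^{-2nt/p'}\leq e^{-t}$. To treat $t>1$, it is then enough to write $P_t=P_{1/2}P_{t-1/2}$ and apply~\eqref{gradp}.

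Suppose now $n<N$. We use~\eqref{grad}, \eqref{Hm} and H\"older's inequality in the variables $(t,\xi)$. Since
\[
\Big(\int_1^\infty e^{-t/2}\,\E\,e^{|\xi|^2/2}\,dt\Big)^{p-1}\leq2^{(1+n/2)/N}\leq4,
\]
the $p$-th power of $\int_1^\infty t^{m/2}|\nabla^mP_tf(x)|\,dt$ is controlled by
\[
\int_1^\infty t^{mp/2}e^{t/(2N)}\,\E\Big[(n+|\xi|^2)^{mp/2}e^{-|\xi|^2/(2N)}\big|f\big(e^t(x+\sqrt\tau\,\xi)\big)\big|^p\Big]\,dt.
\]
Integrate in $x$ and apply~\eqref{sym}. With $Y=(n+|\Xi|^2)/N$, we see that it suffices to prove that
\begin{equation}\label{Schur}
\int_1^\infty t^{mp/2}e^{t/(2N)}\,\E\big[Y^{mp/2}e^{-Y/2}\big]\,dt\lesssim L(N/n)^{mp/2},
\end{equation}
uniformly in $y$.

Define $t_0$ by $e^{2t_0}=N/(n+|y|^2)$. For $t\geq1$ one has $\E\,Y\leq e^{2(t-t_0)}$. Further, with $s=e^{2t}/(4N)$,
\[
\E\,e^{-Y/4}\leq(1+s)^{-n/2}e^{-s\tau|y|^2/(1+s)}\leq\min\big((sn)^{-1/2},(s\tau|y|^2)^{-1/2}\big)\lesssim e^{t_0-t}.
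\]
Since $Y^{mp/2}e^{-Y/2}\lesssim\min(Y^{1/2},e^{-Y/4})$, the expectation in~\eqref{Schur} is $\lesssim e^{-|t-t_0|}$. Finally, $t\leq\frac12\log(N/n)+|t-t_0|$, which also implies $e^{t/(2N)}\lesssim e^{|t-t_0|/2}$. This proves~\eqref{Schur}.
\end{proof}

We call $f$ \emph{regular} if $f=P_\varepsilon f_0$ for some $\varepsilon>0$ and some nonnegative $f_0\in L^1\cap L^\infty$. Then $v(x,t)=P_tf(x)$ is smooth on $\R^n\times[0,\infty)$, each $\nabla^jv$ is bounded, and $t\mapsto v(\cdot,t)$ is a smooth curve in each space $\Dom(\As^j)$. If $\phi$ is smooth on $[0,\infty)$ and $\phi(0)=0$, the chain rule shows that $t\mapsto\phi(v)$ is a $C^1$ curve in these spaces. This justifies the differentiations below. With $D=\partial_t+\As$, one has
\begin{equation}\label{chain}
D\phi(v)=-\tfrac12\phi''(v)|\nabla v|^2.
\end{equation}

The pointwise bound in the next lemma is a variant of Hamilton's gradient estimate~\cite{Ham}.

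\begin{lemma}\label{energy}
Let $N\geq1$, let $f\leq e^N$ be regular, and set $z=\log(1+v)$. Then
\begin{gather}
t\,|\nabla z|^2\lesssim N,\qquad0<t\leq1,\label{E0}\\
\int_0^1\|\nabla z\|_2^2\,dt\leq2\|f\|_1,\label{E1}\\
\int_0^1t\,\big(\|\partial_tz\|_2^2+\|\nabla^2z\|_2^2\big)\,dt\lesssim N\|f\|_1.\label{E2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\zeta$ be a unit vector. In~\eqref{grad} with $m=1$, we separate the regions $|\xi\cdot\zeta|\leq\sqrt N$ and $|\xi\cdot\zeta|>\sqrt N$, and get
\[
|\zeta\cdot\nabla v|\leq\frac2{\sqrt\tau}\Big(\sqrt N\,v+e^N\int_{|s|>\sqrt N}|s|e^{-s^2}\,ds\Big)=\frac2{\sqrt\tau}\big(\sqrt N\,v+1\big).
\]
This gives~\eqref{E0}. Next, $0\leq v-z\leq v$ and
\[
\frac d{dt}\int(v-z)\,d\gi=-\Big\langle\As v,\frac v{1+v}\Big\rangle=-\frac12\|\nabla z\|_2^2,
\]
whence~\eqref{E1}. By~\eqref{chain}, $Dz=\frac12|\nabla z|^2$, so that
\[
\|\partial_tz\|_2^2+\|\As z\|_2^2+\frac12\frac d{dt}\|\nabla z\|_2^2=\frac14\|\nabla z\|_4^4.
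\]
Multiplying by $t$ and integrating by parts, we obtain
\[
\int_0^1t\big(\|\partial_tz\|_2^2+\|\As z\|_2^2\big)\,dt\leq\int_0^1\Big(\frac12\|\nabla z\|_2^2+\frac t4\|\nabla z\|_4^4\Big)\,dt.
\]
The right-hand side is $\lesssim N\|f\|_1$ by~\eqref{E0} and~\eqref{E1}. Since $\|\nabla^2z\|_2^2\leq8\|\As z\|_2^2$, \eqref{E2} follows.
\end{proof}

We now compare the semigroup with its ergodic averages, an idea which goes back to Stein~\cite[Chapter III]{Stein}. See~\cite{SS} for much finer estimates for the Euclidean heat semigroup.

\begin{lemma}\label{maximal}
Under the assumptions of Lemma~\ref{energy}, the set $E=\{x\colon\sup_{0<t\leq1}v(x,t)>1\}$ satisfies $\gi(E)\lesssim\sqrt N\|f\|_1$.
\end{lemma}
\begin{proof}
Let $Mf=\sup_{t>0}t^{-1}\int_0^tP_sf\,ds$ and $\delta=1/(2\sqrt N)$. By the Hopf--Dunford--Schwartz theorem~\cite[Section VIII.7]{DS}, $M$ is of weak type $(1,1)$ with an absolute constant. Thus $\gi\{Mf>\delta/4\}\lesssim\sqrt N\|f\|_1$.

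Assume that $Mf(x)\leq\delta/4$ and $v(x,t_0)>1$ for some $t_0\in(0,1]$. The mean of $v(x,\cdot)$ over $I=[(1-\delta)t_0,t_0]$ is at most $1/4$. Therefore
\[
\log2-\log\tfrac54\leq\int_I|\partial_tz(x,t)|\,dt\lesssim\sqrt\delta\,\Big(\int_0^1t\,|\partial_tz(x,t)|^2\,dt\Big)^{1/2}.
\]
By~\eqref{E2} and Chebyshev's inequality, these $x$ form a set of measure $\lesssim\delta N\|f\|_1$.
\end{proof}

\section{A decomposition of the first-order Riesz transform}\label{Sec:three}
The part of $\sqrt\pi\,\Rs^1$ which is not controlled by $B_1$ is
\[
Tf=\int_0^1t^{-1/2}(1-t)\,\nabla P_tf\,dt.
\]

\begin{proposition}\label{key}
Let $N\geq1$ and let $f\leq e^N$ be regular. Then $Tf=F+G+\As U$, where $F,G\in L^2$ and $U\in\Dom(\As)$ satisfy
\[
\|F\|_1+\gi\{U\neq0\}\lesssim\sqrt N\|f\|_1,\qquad\|G\|_2^2\lesssim\|f\|_1.
\]
\end{proposition}
\begin{proof}
Fix a smooth function $\phi$ with $0\leq\phi'\leq1$, such that $\phi(s)=s$ for $s\leq1$ and $\phi$ is constant on $[2,\infty)$. We set
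\[
w=\nabla\phi(v),\qquad b=\nabla v-w,\qquad\omega=D\phi(v).
\]
Since $D\nabla=\nabla D+\nabla$ by~\eqref{comm},
\begin{equation}\label{Dw}
D\big((1-t)w\big)=(1-t)\nabla\omega-tw,\qquad D\big((1-t)b\big)=-(1-t)\nabla\omega-tb.
\end{equation}

\smallskip

\emph{Step 1}. We show that
\begin{equation}\label{three}
\int_0^1\|w\|_2^2\,dt\lesssim\|f\|_1,\qquad\int_0^1t^{1/2}\big(\|b\|_1+\|\nabla\omega\|_1\big)\,dt\lesssim\sqrt N\|f\|_1.
\end{equation}
The first estimate follows from~\eqref{E1}, because $|w|\leq3|\nabla z|$. The function $b$ vanishes where $v\leq1$. Hence $|b|\leq2v|\nabla z|\lesssim(N/t)^{1/2}v$ by~\eqref{E0}, and $\|v\|_1\leq\|f\|_1$. By~\eqref{chain}, $\omega=a(z)|\nabla z|^2$ for a fixed smooth function $a$ with compact support. Thus
\[
t^{1/2}|\nabla\omega|\lesssim t^{1/2}\big(|\nabla z|^3+|\nabla z|\,|\nabla^2z|\big)\lesssim\sqrt N\,|\nabla z|^2+\frac t{\sqrt N}\,|\nabla^2z|^2,
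\]
and we can apply~\eqref{E1} and~\eqref{E2}.

\smallskip

\emph{Step 2}. We consider the contribution of $b$. Let $U=2\int_0^1t^{1/2}(1-t)\,b\,dt$. This function vanishes outside the set $E$ of Lemma~\ref{maximal}, so $\gi\{U\neq0\}\lesssim\sqrt N\|f\|_1$. Integrating by parts and using~\eqref{Dw}, we get
\begin{equation}\label{bpart}
\int_0^1t^{-1/2}(1-t)\,b\,dt=\As U+2\int_0^1t^{1/2}\big((1-t)\nabla\omega+tb\big)\,dt.
\end{equation}

\smallskip

\emph{Step 3}. To deal with $w$, we introduce the multipliers
\[
\rho(s)=\frac1{1+s}-\frac3{(1+s)^2},\qquad\psi(s)=1+\frac12\rho(s)+s\rho'(s)-s\rho(s).
\]
As $(I+t\As)^{-1}$ is a contraction on $L^1$ and on $L^2$, the norm of $\rho(t\As)$ on these spaces is at most $4$. A computation gives
\[
\psi(s)=\frac s{(1+s)^2}\Big(\frac72+\frac6{1+s}\Big),
\]
so that $\int_0^\infty\psi(s)^2\,ds/s<\infty$. With $\widetilde w=(1-t)w$, the definition of $\psi$ implies
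\[
\frac d{dt}\big(t^{1/2}\rho(t\As)\widetilde w\big)=t^{-1/2}\big(\psi(t\As)-I\big)\widetilde w+t^{1/2}\rho(t\As)D\widetilde w.
\]
The left-hand side has integral zero over $(0,1)$. By~\eqref{Dw},
\begin{equation}\label{wpart}
\int_0^1t^{-1/2}\widetilde w\,dt=G+\int_0^1t^{1/2}(1-t)\rho(t\As)\nabla\omega\,dt,
\end{equation}
where
\[
G=\int_0^1t^{-1/2}\psi(t\As)\widetilde w\,dt-\int_0^1t^{3/2}\rho(t\As)w\,dt.
\]
The Cauchy--Schwarz inequality in $t$, applied in each eigenspace of $\As$, gives
\[
\|G\|_2^2\lesssim\int_0^1\|w\|_2^2\,dt\lesssim\|f\|_1.
\]
Let $F$ be the sum of the last terms in~\eqref{bpart} and~\eqref{wpart}. Then $Tf=F+G+\As U$, and $\|F\|_1\lesssim\sqrt N\|f\|_1$ by~\eqref{three}.
\end{proof}

\section{The dimension-free estimate}\label{Sec:Orlicz}
Here we prove Theorem~\ref{thmOrlicz} for $f\in L^1\cap L^\infty$. The general case will follow at the end of Section~\ref{Sec:L1}.

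\begin{lemma}\label{Lp}
Let $m\geq2$, and assume that Theorem~\ref{thmOrlicz} holds for the order $m$ and all $f\in L^1\cap L^\infty$. If $N\geq2$ and $p=1+1/N$, then
\[
\|\Rs^mf\|_p\lesssim N\,W(N)^{m/2-1}\|f\|_p\leq W(N)^{m/2}\|f\|_p.
\]
\end{lemma}
\begin{proof}
We may take $f\in L^1\cap L^\infty$. Splitting $f$ at the height $\lambda$ and using the $L^2$ bound, we have
\[
\gi\{|\Rs^mf|>2\lambda\}\lesssim\int_{|f|>\lambda}\Phi_m(|f|/\lambda)\,d\gi+\lambda^{-2}\int_{|f|\leq\lambda}|f|^2\,d\gi.
\]
Integration against $\lambda^{p-1}d\lambda$ yields
\[
\|\Rs^mf\|_p^p\lesssim\Big(1+\int_1^\infty\Phi_m(s)s^{-p-1}\,ds\Big)\|f\|_p^p.
\]
The last integral equals $N\int_0^\infty W(1+Nu)^{m/2-1}e^{-u}\,du$, which by~\eqref{W} is $\lesssim NW(N)^{m/2-1}$. This quantity is at least $1$, so we may take $p$-th roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOrlicz} for $f\in L^1\cap L^\infty$]
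The case $k=2$ is Lemma~\ref{order2}. Let $k\geq3$ and $m=k-2$. If $m\geq2$, we assume by induction that the result holds for the order $m$.

\smallskip

\emph{Step 1}. Let $N\geq2$, let $f\leq e^N$ be regular, and write $A=W(N)^{m/2}$. We claim that there are $F,G\in L^2$ and a set $E$ such that $\Rs^kf=\Rs^2(F+G)$ a.e.\ outside $E$, and
\begin{equation}\label{level}
\|F\|_1+\gi(E)\lesssim A\|f\|_1,\qquad\|G\|_2^2\lesssim\|f\|_1.
\end{equation}

Put $p=1+1/N$, and consider first any $Y\in L^2$ with $\|Y\|_p\lesssim A\|f\|_p$. Since $\|f\|_p^p\leq e\|f\|_1$ and $A^{p-1}\leq N^{m/N}\lesssim1$, we have $\|Y\|_p^p\lesssim A\|f\|_1$. Consequently,
\begin{equation}\label{split}
\begin{split}
\|Y\mathbf 1_{\{|Y|>1/A\}}\|_1&\leq A^{p-1}\|Y\|_p^p\lesssim A\|f\|_1,\\
\|Y\mathbf 1_{\{|Y|\leq1/A\}}\|_2^2&\leq A^{p-2}\|Y\|_p^p\lesssim\|f\|_1.
\end{split}
\end{equation}
If $m\geq2$, Lemmata~\ref{longtime} and~\ref{Lp} allow us to take $Y=\Rs^mf+m\nabla^m\As^{-k/2}f$. The claim then follows from~\eqref{factor}, with $E=\emptyset$.

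If $m=1$, we take
\[
Y=\Rs^1f-\pi^{-1/2}Tf+\nabla\As^{-3/2}f.
\]
Since $t^{-1/2}\min(t,1)\leq t^{1/2}$, one has $|Y|\lesssim B_1f$, and Lemma~\ref{longtime} shows that~\eqref{split} applies. By~\eqref{factor}, $\Rs^3f=\Rs^2(Y+\pi^{-1/2}Tf)$. We decompose $Tf$ by means of Proposition~\ref{key} and let $E=\{U\neq0\}$. The claim now follows from~\eqref{local}, as $\sqrt N\leq A$.

\smallskip

\emph{Step 2}. We sum over the levels of $f$, as in Yano's extrapolation argument~\cite{Yano}. By homogeneity, and since $\Phi_k(2s)\lesssim\Phi_k(s)$, we can assume $\lambda=1$ and $f\geq0$. Let
\[
f_1=f\,\mathbf 1_{\{f\leq e^2\}},\qquad f_j=f\,\mathbf 1_{\{\exp(2^{j-1})<f\leq\exp(2^j)\}},\quad j\geq2.
\]
Only finitely many $f_j$ are nonzero, and $2^j\leq2L(f)$ where $f_j\neq0$. Apply Step 1 to $P_\varepsilon f_j$ with $N=2^j$, and call the resulting objects $F_j$, $G_j$, $E_j$. By~\eqref{level},
\[
\Big\|\sum_jG_j\Big\|_2^2\lesssim\sum_j2^{j/2}\|G_j\|_2^2\lesssim\sum_jW(2^j)^{m/2}\|f_j\|_1.
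\]
Lemma~\ref{order2} and the $L^2$ boundedness of $\Rs^2$ then give
\begin{align*}
\gi\{|\Rs^kP_\varepsilon f|>1\}&\lesssim\sum_j\gi(E_j)+\Big\|\sum_jF_j\Big\|_1+\Big\|\sum_jG_j\Big\|_2^2\\
&\lesssim\sum_jW(2^j)^{m/2}\|f_j\|_1\lesssim\int\Phi_k(f)\,d\gi.
\end{align*}
As $\varepsilon\to0$, we have $\Rs^kP_\varepsilon f\to\Rs^kf$ in $L^2$, and Fatou's lemma ends the proof.
\end{proof}

\section{The estimate on $L^1(\gi)$}\label{Sec:L1}
We shall deduce Theorem~\ref{thmL1}(i) from Theorem~\ref{thmOrlicz} by a Calder\'on--Zygmund decomposition. As in~\cite{DM}, the averages over cubes are replaced by a smoothing adapted to the semigroup. The argument loses factors $e^{Cn}$, but these will only appear inside a logarithm.

Let $k\geq3$ and $m=k-2$. Fix a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{q}
There is a function $q\in L^1((0,\infty),ds)$, depending only on $k$ and vanishing on $(0,1)$, such that the operators $S_\ell=\int_1^\infty q(s)P_{s\ell^2}\,ds$ satisfy
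\[
\As^{-k/2}(I-S_\ell)=\frac1{\Gamma(k/2)}\int_0^{2\ell^2}\eta(t/\ell^2)\,t^{m/2}P_t\,dt,\qquad\ell>0.
\]
\end{lemma}
\begin{proof}
Let $\theta(t)=(1-\eta(t))\,t^{k/2-1}/\Gamma(k/2)$. By the spectral theorem, it suffices that the Laplace transforms be related by $\widehat q(\sigma)=\sigma^{k/2}\,\widehat\theta(\sigma)$. If $k$ is even, take $q=\theta^{(k/2)}$, which is smooth and supported in $[1,2]$. If $k=2j-1$, take
\[
q(s)=\frac{d^j}{ds^j}\int_0^s\frac{\theta(t)}{\sqrt{\pi(s-t)}}\,dt,
\]
which is smooth and vanishes on $(0,1)$. The term $t^{k/2-1}/\Gamma(k/2)$ in $\theta$ contributes $s^{j-1}/(j-1)!$ to the integral, and hence nothing to $q$. The remaining term is supported in $[0,2]$, so $q(s)=O(s^{-j-1/2})$ as $s\to\infty$.
\end{proof}

For a cube $Q$ of side $\ell=\ell_Q$, let $Q^*$ be the concentric closed ball of radius $35\sqrt n\,\ell$.

\begin{lemma}\label{cubes}
There is an absolute constant $C_0\geq1$ such that the following holds. If $\gi(Q)\leq1$, then $\ell\leq1$ and $\gi(Q^*)\leq e^{C_0n}\gi(Q)$. Moreover, for bounded $f$ supported in $Q$,
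\[
\int_{\R^n\setminus Q^*}|\Rs^k(I-S_\ell)f|\,d\gi\lesssim\|f\|_1.
\]
\end{lemma}
\begin{proof}
Let $d$ be the distance from $0$ to $Q$. Then $\ell^ne^{d^2}\leq1$, so $\ell\leq1$ and $\ell d\leq de^{-d^2/n}\leq\sqrt n$. Therefore
\begin{equation}\label{adm}
\ell\,|y|\leq2\sqrt n,\qquad y\in Q.
\end{equation}
It follows that $|x|^2$ varies by at most $Cn$ in $Q^*$. Since the Lebesgue measure of $Q^*$ is at most $(C\ell)^n$, the estimate for $\gi(Q^*)$ holds.

By Lemma~\ref{q}, \eqref{grad}, \eqref{Hm} and~\eqref{sym}, the integral in the statement is controlled by
\[
\|f\|_1\,\sup_{y\in Q}\int_0^{2\ell^2}\E\big[(n+|\Xi|^2)^{k/2}\,\mathbf 1_{\{X\notin Q^*\}}\big]\,\frac{dt}t.
\]
For $y\in Q$ and $t\leq2\ell^2$, \eqref{adm} gives
\[
|X-y|\leq4t|y|+6\sqrt t\,|\xi|\leq16\sqrt n\,\ell+6\sqrt t\,|\xi|,\qquad|\Xi|\lesssim\sqrt n+|\xi|.
\]
Thus $X\notin Q^*$ forces $|\xi|^2\geq9n\ell^2/t\geq n$, and then $(n+|\Xi|^2)^{k/2}\lesssim e^{|\xi|^2/4}$. The expectation is therefore controlled by
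\[
e^{-9n\ell^2/(4t)}\,\E\,e^{|\xi|^2/2}=2^{n/2}e^{-9n\ell^2/(4t)}\leq e^{-\ell^2/t}.
\]
Since $\int_0^{2\ell^2}e^{-\ell^2/t}\,dt/t$ is an absolute constant, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmL1}(i)]
For $k=2$ this is Lemma~\ref{order2}, so let $k\geq3$. We can take $\lambda=1$. Assume first that $f$ is a finite linear combination of characteristic functions of dyadic cubes. Set
\[
N=n+\log^+\|f\|_1,\qquad\Lambda=\max\big(e^{C_0n},\|f\|_1\big)\leq e^{C_0N}.
\]
Consider the maximal dyadic cubes $Q$ for which $\int_Q|f|\,d\gi>\Lambda\gi(Q)$. They are finitely many, and each satisfies $\gi(Q)\leq1$. Their union $\Omega$ has measure at most $\|f\|_1/\Lambda$, and $|f|\leq\Lambda$ outside $\Omega$. The dyadic parent of $Q$ is contained in $Q^*$. Writing $f_Q=f\mathbf 1_Q$, we deduce from Lemma~\ref{cubes} that
\[
\|f_Q\|_1\leq e^{C_0n}\Lambda\,\gi(Q),\qquad\gi\Big(\bigcup_QQ^*\Big)\leq\|f\|_1.
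\]
Now write
\[
f=g+\sum_Q(I-S_{\ell_Q})f_Q,\qquad g=f\mathbf 1_{\R^n\setminus\Omega}+\sum_QS_{\ell_Q}f_Q.
\]
Then $g\in L^1\cap L^\infty$ and $\|g\|_1\lesssim\|f\|_1$. Lemma~\ref{cubes} and the result of Section~\ref{Sec:Orlicz} imply
\begin{equation}\label{reduce}
\gi\{|\Rs^kf|>1\}\lesssim\|f\|_1+\int\Phi_k(|g|)\,d\gi.
\end{equation}

To estimate $g$, we use Wang's Harnack inequality~\cite{Wang}, in the form
\[
P_th(y)\leq e^{|y-y'|^2/\tau}\big(P_t(h^2)(y')\big)^{1/2},\qquad h\geq0.
\]
In our case it follows from~\eqref{grad} with $m=0$, by translating $\xi$ by $(y-y')/\sqrt\tau$ and applying the Cauchy--Schwarz inequality. If $y,y'\in Q$ and $t\geq\ell_Q^2$, the exponential factor is at most $e^{2n}$. Let $P^*h=\sup_{t>0}P_th$. By Stein's maximal theorem~\cite[Chapter III]{Stein}, $P^*$ is bounded on $L^2$ with an absolute constant. For $s\geq1$ and $h\geq0$ with $\|h\|_4=1$, we obtain
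\begin{align*}
\sum_Q\big\langle P_{s\ell_Q^2}|f_Q|,h\big\rangle&\leq e^{2n}\sum_Q\|f_Q\|_1\inf_Q\big(P^*(h^2)\big)^{1/2}\\
&\leq e^{(C_0+2)n}\Lambda\int_\Omega\big(P^*(h^2)\big)^{1/2}\,d\gi\lesssim e^{(C_0+2)n}\Lambda^{1/4}\|f\|_1^{3/4}.
\end{align*}
Integrating against $|q(s)|\,ds$ and using duality, we conclude that
\[
\int|g|^{4/3}\,d\gi\lesssim e^{C_1N}\|f\|_1,
\]
with an absolute constant $C_1\geq1$. For $s\leq e^{6C_1N}$ one has $\Phi_k(s)\lesssim sW(N)^{m/2}$. For larger $s$, one has $\Phi_k(s)\lesssim s^{7/6}\leq e^{-C_1N}s^{4/3}$. Hence the right-hand side of~\eqref{reduce} is $\lesssim W(N)^{m/2}\|f\|_1=\Theta_k(\|f\|_1)$, as required.

By density and the $L^2$ boundedness of $\Rs^k$, the estimate extends to $L^1\cap L^2$. Since $\Theta_k(s)\to0$ as $s\to0$, the operator $\Rs^k$ has a unique extension to $L^1$ which is continuous for convergence in measure. The extension satisfies the same estimate.
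\end{proof}

Given $f\in L^1$, the truncations $f\mathbf 1_{\{|f|\leq j\}}$ tend to $f$ in $L^1$, so their transforms tend to $\Rs^kf$ in measure. This completes the proof of Theorem~\ref{thmOrlicz}.

\section{Sharpness of the estimates}\label{Sec:lower}
In this section $k\geq2$ and $m=k-2$. We fix $u_k\geq1$ such that the one-dimensional Hermite polynomial satisfies $H_k(u)\geq u^k$ for $u\geq u_k$.

\begin{proof}[Proof of Theorem~\ref{thmL1}(ii)]
Let $f_\varepsilon$ be the characteristic function of $B(0,\varepsilon)$, normalized in $L^1$. For $x\neq0$, \eqref{Mehler} shows that $\Rs^kf_\varepsilon(x)$ tends as $\varepsilon\to0$ to
\[
K(x)=\frac{\pi^{-n}}{\Gamma(k/2)}\int_0^\infty t^{m/2}(e^{2t}-1)^{-n/2}\,\nabla^ke^{-|x|^2/\tau}\,dt.
\]
Let $r=|x|$. We keep only the $k$-th derivative in the direction of $x$, and substitute $\rho=r^2/(e^{2t}-1)$. This gives
\[
|K(x)|\geq\frac{\pi^{-n}\,\Gamma(n/2)}{2\,\Gamma(k/2)}\,r^{-n}e^{-r^2}I(r),\qquad I(r)=\int_0^\infty\omega(\rho/r^2)^{m/2}H_k\big(\sqrt{r^2+\rho}\,\big)\,d\nu(\rho).
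\]
Here $d\nu=\Gamma(n/2)^{-1}\rho^{n/2-1}e^{-\rho}\,d\rho$ is a probability measure, and
\[
\omega(\sigma)=\tfrac12(1+\sigma)\log(1+1/\sigma)\approx L(1/\sigma).
\]

The integrand can be negative only where $r^2+\rho\leq u_k^2$. This region contributes in absolute value at most $C\int L(u_k^2/\rho)^{m/2}\,d\nu\lesssim1$, uniformly in $n$. On the other hand, $\nu([n/4,n])\gtrsim1$. If $n+r^2$ exceeds a constant depending only on $k$, it follows that $I(r)\gtrsim(n+r^2)^{k/2}L(r^2/n)^{m/2}$. In other words,
\[
|K(x)|\gtrsim\frac{W(n+r^2)^{m/2}}{V(r)},\qquad V(r)=\frac{\pi^nr^ne^{r^2}}{\Gamma(n/2)\,(n+r^2)}.
\]

Consider the shell $\Sigma_r=\{(1-\delta)r<|x|<r\}$, where $\delta=1/(2(n+r^2))$. In $\Sigma_r$ one has $V(|x|)\approx V(r)$, and $\gi(\Sigma_r)\approx V(r)$. Hence we can choose $C=C(k)$ so that the function
\[
s(r)=C\,V(r)\,W(n+r^2)^{-m/2}
\]
satisfies $s(r)|K|\geq2$ in $\Sigma_r$ whenever $n+r^2$ is large in terms of $k$.

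The function $s(r)$ is continuous and takes every positive value. Given $s>0$, choose $r$ with $s(r)=s$. Since $r^n\leq\Gamma(n/2+1)e^{r^2}$, we have $V(r)\leq\pi^ne^{2r^2}$, and so $n+\log^+s\lesssim n+r^2$. Thus $n+r^2$ is as large as required if $n+\log^+s\geq N_k$ with a suitable $N_k$. By Fatou's lemma,
\[
\liminf_{\varepsilon\to0}\gi\{|\Rs^k(sf_\varepsilon)|>1\}\geq\gi(\Sigma_r)\approx s\,W(n+r^2)^{m/2}\gtrsim\Theta_k(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlower}]
Constants may now depend on $n$ and $f$. The upper estimate follows from Theorem~\ref{thmL1}(i). For the lower one we use the positivity of the Hermite factor, as in~\cite[Section 6]{BS}, but the main contribution will come from large times. By~\eqref{Mehler} and the substitution $r=e^{-t}$, the kernel of $(-1)^k\Rs_\alpha$ off the diagonal is a positive multiple of
\[
e^{-|x|^2+|y|^2}\int_0^1\frac{r^{n-1}(-\log r)^{m/2}}{(1-r^2)^{(n+k)/2}}\,H_\alpha\Big(\frac{x-ry}{\sqrt{1-r^2}}\Big)\,e^{-\frac{|rx-y|^2}{1-r^2}}\,dr.
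\]
Let $y$ be in the support of $f$, and let $x$ be a point of large norm in the cone $\mathcal C=\{x\colon x_i\geq|x|/(2\sqrt n)\text{ for all }i\}$. Then the Hermite factor is $\gtrsim|x|^k$ for all $r\in(0,1)$. Restricting the integral to $1/(2|x|)<r<1/|x|$, we find
\[
|\Rs_\alpha f(x)|\gtrsim|x|^{k-n}(\log|x|)^{m/2}e^{-|x|^2}.
\]
For large $R$ and a small constant $c$, it follows that $|\Rs_\alpha f|$ exceeds
\[
\lambda=c\,R^{k-n}(\log R)^{m/2}e^{-R^2}
\]
in the set $\mathcal C\cap\{R-1/R<|x|<R\}$. The measure of this set is comparable to
\[
R^{n-2}e^{R^2}\approx\lambda^{-1}(R^2\log R)^{m/2}.
\]
Every small $\lambda$ arises in this way, and $R^2\approx\log(1/\lambda)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The upper bound is Lemma~\ref{Lp}. For the lower bound, fix $f$ as in Theorem~\ref{thmlower} and integrate the estimate of that theorem against $\lambda^{p-1}d\lambda$ over $e^{-2N}<\lambda<e^{-N}$. For large $N$ we get $\|\Rs_\alpha f\|_p^p\gtrsim N(N\log N)^{m/2}$, with a constant depending on $n$ and $f$. The $p$-th root of the right-hand side is of the same order of magnitude.

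(ii) Let $f\in C_c^\infty(\R^n)$ and $f^\varepsilon=f(\cdot/\varepsilon)$ for $0<\varepsilon<1$. With $\sigma^2=\tau(\varepsilon^2t)/\varepsilon^2$, we have
\[
(\Rs^kf^\varepsilon)(\varepsilon x)=\frac1{\Gamma(k/2)}\int_0^\infty t^{m/2}\,\nabla_x^k\,\E f\big(e^{\varepsilon^2t}(x+\sigma\xi)\big)\,dt.
\]
Up to constants depending on $n$ and $f$, the integrand is bounded by $1$ for $t\leq1$, and by $t^{m/2}e^{-\varepsilon^2t}\sigma^{-n-k}\lesssim t^{-1-n/2}$ for $t>1$. As $\varepsilon\to0$, we have $\sigma^2\to2t$, and by dominated convergence the above expression tends to $\nabla^k(-\Delta/2)^{-k/2}f(x)$. Moreover, $\varepsilon^{-n}\|f^\varepsilon\|_1\to\pi^{n/2}\int|f|\,dx$. Since $\Theta_k(s)=n^{m/2}s$ for $s\leq1$ and the density of $\gi$ is at least $\pi^{n/2}$, the upper bound follows from Theorem~\ref{thmL1}(i) and Fatou's lemma.

For the lower bound, we repeat the computation of $K$ with the Euclidean heat kernel. It shows that the norm of the convolution kernel of $\nabla^k(-\Delta)^{-k/2}$ at $x\neq0$ is
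\[
\gtrsim\pi^{-n/2}\,\Gamma(n/2)\,|x|^{-n}\int_0^\infty H_k(\sqrt\rho)\,d\nu(\rho).
\]
The integral is $\gtrsim n^{k/2}$ if $n$ is large in terms of $k$. The unit ball has Lebesgue measure $\pi^{n/2}/\Gamma(n/2+1)$, so by testing on an approximate identity we obtain the lower bound $c_kn^{k/2-1}$. For the finitely many remaining $n$, it is enough to note that the operator is not zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHV} R.~Ba\~nuelos, M.~Hormozi and A.~Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.
\bibitem{BR} J.~J.~Betancor and L.~Rodr\'iguez-Mesa, \emph{Higher order Riesz transforms in the inverse Gaussian setting and UMD Banach spaces}, arXiv:2011.11285.
\bibitem{BrSt} H.~Br\'ezis and W.~A.~Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973).
\bibitem{Bruno} T.~Bruno, \emph{Singular integrals and Hardy type spaces for the inverse Gauss measure}, J. Geom. Anal. 31 (2021).
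\bibitem{BS} T.~Bruno and P.~Sj\"ogren, \emph{On the Riesz transforms for the inverse Gauss measure}, Ann. Fenn. Math. 46 (2021); arXiv:1906.03827.
\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.
\bibitem{DS} N.~Dunford and J.~T.~Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.
\bibitem{DM} X.~T.~Duong and A.~McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15 (1999).
\bibitem{GMST} J.~Garc\'ia-Cuerva, G.~Mauceri, P.~Sj\"ogren and J.~L.~Torrea, \emph{Higher-order Riesz operators for the Ornstein--Uhlenbeck semigroup}, Potential Anal. 10 (1999).
\bibitem{Ham} R.~S.~Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993).
\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
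\bibitem{LS} H.-Q.~Li and P.~Sj\"ogren, \emph{Sharp endpoint estimates for some operators associated with the Laplacian with drift in Euclidean space}, Canad. J. Math. 73 (2021), 1278--1304.
\bibitem{OSS} Y.~Ouyang, D.~Spector and C.~B.~Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.
\bibitem{Salogni} F.~Salogni, \emph{Harmonic Bergman spaces, Hardy-type spaces and harmonic analysis of a symmetric diffusion semigroup on $\R^n$}, Ph.D. thesis, Universit\`a di Milano-Bicocca, 2013.
\bibitem{SS} D.~Spector and C.~B.~Stockdale, \emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.
\bibitem{Stein} E.~M.~Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.
\bibitem{Wang} F.-Y.~Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997).
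\bibitem{Yano} S.~Yano, \emph{Notes on Fourier analysis (XXIX): An extrapolation theorem}, J. Math. Soc. Japan 3 (1951).
\end{thebibliography}
\end{document}
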